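\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\eps}{\varepsilon}

\title{Set-coloring Ramsey numbers and codes via a greedy clique}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Conlon, Fox, Pham and Zhao showed that, when $s/r$ is close to $1-1/q$, the set-coloring Ramsey number $R(q+1;r,s)$ is essentially bounded by the maximum size of a $q$-ary code of length $r$ and distance slightly less than $s$. Their proof rests on the theorems of Tur\'an and of Andr\'asfai, Erd\H{o}s and S\'os. We give a short proof from first principles, in which each coordinate of the code is read off from one greedily chosen clique.
\end{abstract}

\section{Introduction}

Error-correcting codes give good constructions for certain Ramsey problems and, in one range of parameters, these constructions are known to be close to optimal. The purpose of this note is to give a simple explanation of this fact.

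An \emph{$(r,s)$-coloring} of $K_N$ assigns an $s$-element subset of $[r]$ to each edge. A clique is \emph{monochromatic} if some color appears on all of its edges. For $r>s$, the \emph{set-coloring Ramsey number} $R(n;r,s)$ is the least $N$ for which every $(r,s)$-coloring of $K_N$ has a monochromatic $K_n$. On the coding side, for real $d>0$, we write $A_q(r,d)$ for the largest number of words in $[q]^r$ that pairwise differ in at least $d$ coordinates. For $d\le 0$, the words are allowed to coincide, so that $A_q(r,d)=\infty$.\footnote{This convention is implicit in~\cite{CFPZ} and is needed for Theorem~\ref{thm:main} to be true. With the value $q^r$ instead, the theorem would give $R(3;r,1)=O(2^r)$, whereas products of the pentagon coloring show that $R(3;r,1)>5^{r/2}$ for even $r$.}

Conlon, Fox, He, Mubayi, Suk and Verstra\"ete~\cite{CFHMSV} observed that $R(q+1;r,s)>A_q(r,s)$, as can be seen by coloring each pair of codewords with $s$ of the coordinates where they differ. Conlon, Fox, Pham and Zhao~\cite{CFPZ} then proved an approximate converse near $s=(1-1/q)r$, the threshold at which codes cease to have positive rate. This is the theorem that we reprove.

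\begin{thm}[\cite{CFPZ}]\label{thm:main}
Given a positive integer $q$ and $\eps>0$, there exists $c>0$ with the following property. For all positive integers $r$ and $s\le(1-1/q)r$, setting $j=(1-1/q)r-s+1$, we have
\[
R(q+1;r,s)\le\max\big((1+\eps)A_q(r,s-cj),\ \eps s\big).
\]
If, in addition, $q\le r$ are powers of the same prime, then $R(q+1;r,s)\le(1+\eps)A_q(r,s-cj)$.
\end{thm}

Through this result, upper bounds for codes become upper bounds for Ramsey numbers. For example, Balla~\cite{Balla} used it to show that $R(q+1;r,s)=O_q(r)$ when $j=o(r^{1/3})$, while Lin and Niu~\cite{LN} used it to determine the order of $R(q+1;r,s)$ for certain families of parameters with $j=\Theta(r^{1/3})$.

The substance of the theorem lies in a stability statement: a $K_{q+1}$-free graph on $N$ vertices which is $m$ edges short of $(1-1/q)N^2/2$ becomes $q$-colorable after the removal of $O_q(m/N)$ vertices. In~\cite{CFPZ}, as in an earlier lemma of Popielarz, Sahasrabudhe and Snyder~\cite[Lemma 2.3]{PSS} (see also~\cite{TU}), this is proved by repeatedly deleting vertices of low degree. The Andr\'asfai--Erd\H{o}s--S\'os theorem~\cite{AES} supplies the vertices to delete and Tur\'an's theorem bounds the number of edges left at the end.

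We use neither of these theorems. Instead, we choose a clique greedily, label each vertex by the member of the clique that it misses and discard the vertices that miss more than one. A single chain of inequalities shows that few vertices are discarded. The argument works for all $N$ and improves the constant in the stability lemma of~\cite{CFPZ} by a factor of four.

The greedy procedure is due to Faudree~\cite{Faudree}. The partition and the degree count that we attach to it appear in the work of Bollob\'as and Nikiforov~\cite{BN} on degree sums in cliques. It is also a close relative of Erd\H{o}s's degree majorization algorithm~\cite{Erdos}, from which F\"uredi~\cite{Furedi} obtained stability under the deletion of edges. What we add is the estimate~\eqref{eq:chain}, which turns this degree count into stability under the deletion of vertices. The averaging step that leads from stability to a code is taken from~\cite{CFPZ}.

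\section{Codes from greedy cliques}

We prove the stability lemma first and then apply it to every color class of a set-coloring.

\subsection{Stability from a single clique}

\begin{lem}\label{lem:stab}
Let $q\ge2$ and let $G$ be a $K_{q+1}$-free graph on a set $V$ of $N\ge1$ vertices. Then there is $U\subseteq V$ such that $G-U$ is $q$-colorable and
\[
e(G)\le\left(1-\frac1q\right)\frac{N^2}{2}-\frac{N|U|}{2q^2}.
\]
\end{lem}

\begin{proof}
Write $M(v)$ for the set of vertices not adjacent to $v$, including $v$ itself. For $k=1,2,\dots$, choose $v_k$ outside $M(v_1)\cup\dots\cup M(v_{k-1})$ with $|M(v_k)|$ as small as possible, stopping once these sets cover $V$. The chosen vertices form a clique, so there are $\ell\le q$ of them. Put $M_k=M(v_k)$ for $k\le\ell$ and $M_k=V$ for $\ell<k\le q$. The sets
\[
V_k=M_k\setminus(M_1\cup\dots\cup M_{k-1}),\qquad 1\le k\le q,
\]
partition $V$, with $V_k$ empty for $k>\ell$. Let $U$ consist of the vertices that lie in $M_k$ for at least two values of $k$.

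Each $V_k\setminus U$ is independent, so $G-U$ is $q$-colorable. Indeed, if $\ell<q$, then $U=V$. If $\ell=q$, then every vertex of $V_k\setminus U$ is adjacent to all $q-1$ vertices $v_i$ with $i\ne k$, so an edge inside $V_k\setminus U$ would complete a $K_{q+1}$.

Now let $a_k=|V_k|/N$ and $b_k=|M_k\setminus V_k|/N$, noting that $\sum_k a_k=1$ and $\sum_k b_k\ge|U|/N$. Every $v\in V_k$ was a candidate for $v_k$, so $|M(v)|\ge|M_k|=(a_k+b_k)N$. Since $\sum_v|M(v)|=N^2-2e(G)$, it follows that
\begin{equation}\label{eq:chain}
\begin{aligned}
1-\frac1q-\frac{2e(G)}{N^2}
&\ge\sum_{k=1}^q a_k(a_k+b_k)-\frac1q
=\sum_{k=1}^q\left[\Big(a_k-\frac1q\Big)^2+a_kb_k\right]\\
&\ge\sum_{k=1}^q b_k\left[\Big(a_k-\frac1q\Big)^2+a_k\right]
\ge\sum_{k=1}^q\frac{b_k}{q^2}\ge\frac{|U|}{q^2N}.
\end{aligned}
\end{equation}
In the second line, we used $b_k\le1$ and then $(a-1/q)^2+a=a^2+(1-2/q)a+1/q^2\ge1/q^2$ for $a\ge0$. Multiplying by $N^2/2$ gives the lemma.
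\end{proof}

\subsection{From stability to codes}

Theorem~\ref{thm:main} will follow from an inequality that holds for all values of the parameters.

\begin{thm}\label{thm:general}
Let $q\ge2$ and $r>s\ge1$, and put $N=R(q+1;r,s)-1$ and $\Delta=(1-1/q)r-s$. Then, for every real $t$ with $0<t<s$,
\[
N\le A_q(r,s-t)+\frac{2q^2(\Delta N+s)}{t}.
\]
\end{thm}

\begin{proof}
Take an $(r,s)$-coloring of $K_N$ with no monochromatic $K_{q+1}$ and let $G_i$ be the graph of edges carrying color $i$. Lemma~\ref{lem:stab} gives a set $U_i$ and a map $x_i\colon V(K_N)\to[q]$ which properly colors $G_i-U_i$ and is arbitrary on $U_i$. As $\sum_i e(G_i)=sN(N-1)/2$, summing the bound in the lemma over all $r$ colors yields
\[
\sum_{i=1}^r|U_i|\le q^2\big((1-1/q)rN-s(N-1)\big)=q^2(\Delta N+s).
\]
Discard the vertices that lie in more than $t/2$ of the $U_i$. There are at most $2q^2(\Delta N+s)/t$ of these. If $u$ and $v$ are distinct remaining vertices, then at least $s-t$ of the colors $i$ on $uv$ have $u,v\notin U_i$, and $x_i(u)\ne x_i(v)$ for each such $i$. The words $(x_1(v),\dots,x_r(v))$ of the remaining vertices are therefore at pairwise distance at least $s-t>0$, so at most $A_q(r,s-t)$ vertices remain.
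\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The hypothesis $1\le s\le(1-1/q)r$ forces $q\ge2$ and $j\ge1$. We may assume that $\eps\le1$ and we take $c=12q^2/\eps^2$. Write $R=R(q+1;r,s)$ and $A=A_q(r,s-cj)$. If $s\le cj$, there is nothing to prove. Otherwise, we apply Theorem~\ref{thm:general} with $t=cj$. Since $\Delta N+s\le j(R+s)$ and $1<s/c$,
\[
R=N+1\le A+\frac{2q^2}{c}(R+s)+\frac sc\le A+\frac{\eps^2}{4}(R+s).
\]
If $R>\eps s$, then $R+s\le2R/\eps$, so that $R\le A+\eps R/2$ and hence $R\le(1+\eps)A$. This proves the first assertion.

For the second, it is enough to check that $A\ge r$, since $r\ge\eps s$. We use the standard Hadamard code. As $q\le r$ are powers of a prime $p$, there is a surjective $\mathbb F_p$-linear map $\phi\colon\mathbb F_r\to\mathbb F_q$. To each $\alpha\in\mathbb F_r$, assign the word $(\phi(\alpha y))_{y\in\mathbb F_r}$. The words of distinct $\alpha$ and $\beta$ agree exactly when $(\alpha-\beta)y\in\ker\phi$, that is, in $r/q$ coordinates. We thus have $r$ words at pairwise distance $(1-1/q)r\ge s$, as needed.
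\end{proof}

\section{Concluding remarks}

Lemma~\ref{lem:stab} is best possible apart from its dependence on $q$. To see this, take the extremal graph of~\cite{AES}, in which a pentagon with each vertex blown up to $m$ vertices is completely joined to a complete $(q-2)$-partite graph with parts of size $3m$. This graph is $K_{q+1}$-free, with $N=(3q-1)m$ vertices and $(1-1/q)N^2/2-Nm/(2q)$ edges. It contains $m$ vertex-disjoint subgraphs of chromatic number $q+1$, so any admissible $U$ has at least $m$ vertices. The coefficient $1/(2q^2)$ therefore cannot be raised above $1/(2q)$. We have not tried to find its optimal value.

A more interesting problem is the suggestion in~\cite{CFPZ} that $R(q+1;r,s)=A_q(r,s)+1$ when $s$ is close enough to $(1-1/q)r$, an asymptotic form of which is posed in~\cite{LN}. Like the original proof, ours gives up some distance at the vertices of the sets $U_i$, and so it does not settle this question.

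\end{document}
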